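# Compactness for the constant Q-curvature equation without positivity assumptions, and above the critical dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P_g$ be the GJMS operator of order $2k$ in dimension $n$. If $n\ge 2k+7$ and the Weyl tensor has no zero, we prove a universal local bound for nonnegative solutions of the constant $Q$-curvature equation, with no hypothesis on $P_g$. For $k\ge2$ the dimension $2k+7$ is optimal for this local statement. Under the usual positivity and mass hypotheses, we prove compactness in every dimension for a class of metrics whose Weyl tensor may vanish to any order. In particular, compactness holds for all $n>2k$ on every closed Einstein manifold of positive scalar curvature other than the round sphere.

## 1. Results

Let $(M,g)$ be a smooth Riemannian manifold of dimension $n>2k$, with Weyl tensor $W$ and GJMS operator $P_g=(-\Delta_g)^k+\cdots$. Put
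$$m=n-2k,\qquad q_*=\frac{n+2k}{m},\qquad c_*=\prod_{i=-k}^{k-1}(n+2i).$$
Fix $q_0\in(1,q_*]$ and consider
$$P_gu=c_*u^q,\qquad 0\le u\in C^{2k}(M),\qquad q_0\le q\le q_*.\tag{1}$$
Let $\ell(x)=\inf\{j:\nabla^jW(x)\neq0\}$ be the vanishing order of $W$ at $x$. Two hypotheses are standard.

**(P)** $M$ is closed and connected, $\ker P_g=0$, and the Green function $G_g$ is positive.

**(M)** The mass $\mathfrak m(\xi)$ is positive at every $\xi$ with $2\ell(\xi)+4>m$.

To define the mass, let $\hat g=\kappa^{4/m}g$ be a conformal normal metric at $\xi$, depending smoothly on $\xi$ [LP]. Thus $\kappa(\xi)=1$, $d\kappa(\xi)=0$, and $\det\hat g=1+O(|x|^{m+1})$ in normal coordinates. If $b|x|^{-m}$ is the fundamental solution of $(-\Delta)^k$, then
$$\mathfrak m(\xi)=\liminf_{r\to0}\ \operatorname*{mean}_{|x|=r}\big(G_{\hat g}(\xi,x)-b|x|^{-m}\big).$$
This is the constant term of the Green function used in [MP, GKW1].

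### Best previous results

- Mazumdar and Premoselli [MP, Theorem 1.1] proved compactness of the positive solutions under (P) and (M) in three cases: $g$ is locally conformally flat; $m\le5$; or $m\ge4$ and $W$ has no zero.
- Gong, Kim and Wei [GKW1, Theorem 1.1], extending [KMS, LX], proved compactness for $q=q_*$ under (P) and (M) when $n\le n^*(k)$, given in the table below. For every $n>n^*(k)$ these hypotheses do not suffice [GKW2].
- For $k=1$, Li and Zhang [LZ] proved that $|W|+|\nabla W|>0$ gives compactness for all $n\ge8$. Gong, Li and Matos [GLM] showed that $|\nabla^2W|>0$ does not when $n\ge52$.
- On closed positive Einstein manifolds other than the sphere, the positive solution with $q=q_*$ is unique for $k\le3$ [O, V, LW].

| $k$ | 1 | 2, 3 | 4, 5 | 6–8 | 9–17 | $\ge18$ |
|---|---|---|---|---|---|---|
| $n^*(k)-2k$ | 22 | 20 | 19 | 18 | 17 | 16 |

Condition (P) holds in all these results. For general $k$ and $n>n^*(k)$, the only earlier criteria we know require $W\equiv0$ or $W\ne0$ everywhere.

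### New results

**Definition.** Given $x_0\in M$, let $r$ be the distance to the closed set $\{\ell\ge\ell(x_0)\}$. We call $x_0$ *tame* if
$$r^2|\Delta W|\le C\,(|W|+r|\nabla W|)\quad\text{near }x_0.$$

A point $x_0$ is tame in each of the following cases.

1. $|W|+|\nabla W|>0$ at $x_0$.
2. Near $x_0$, $g$ is conformal to a metric with $\operatorname{div}W=0$, such as a flat or Einstein metric. For that metric $\Delta W=\mathrm{Rm}*W$, and the inequality $|\Delta W|\le C(|W|+|\nabla W|)$ is conformally invariant.
3. $2\le\ell(x_0)<\infty$ and $|W|+r|\nabla W|\ge cr^{\ell(x_0)}$ near $x_0$. This holds if the differential of the leading Taylor polynomial of $W$ vanishes only at the origin.

Our hypothesis is:

**(T)** Either $n\le n^*(k)$, or every point of $M$ is tame.

**Theorem A.** *Let $(M,g)$ be any Riemannian manifold, not necessarily compact or complete. Assume (T), and assume $n\ge2k+7+4\ell(x)$ for all $x$. Then for every compact $M'\subset M$ there is $C$ such that all solutions of (1) satisfy $\|u\|_{C^{2k}(M')}\le C$.*

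*In particular this holds if $n\ge2k+7$ and $W$ has no zero, or if $n\ge2k+11$ and $|W|+|\nabla W|>0$.*

Nothing is assumed about $P_g$. Since $W\neq0$ everywhere is a generic condition, the theorem covers an open dense set of metrics on every closed manifold of dimension $n\ge2k+7$.

For an example where (P) fails, take $k$ even and an Einstein product of a closed hyperbolic surface with a closed hyperbolic manifold. Then $W$ has no zero and $P_g=\prod_j(-\Delta-a_j)$ with $a_j>0$, so (1) has a positive constant solution. If the surface has a small first eigenvalue, then $P_g$ has an eigenvalue in $(0,P_g1)$, which (P) forbids.

**Theorem B.** *Assume (P), (M) and (T). Then all nonzero solutions of (1) satisfy $\|u\|_{C^{2k}}+\|1/u\|_{C^{2k}}\le C$.*

This contains the main theorems of [MP] and [GKW1]. Its main new content is the range $n>n^*(k)$, where (T) cannot be dropped by [GKW2].

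**Corollary C.** *For all $n>2k$, the conclusion of Theorem B holds on every closed connected Einstein manifold of positive scalar curvature other than the round sphere.*

**Theorem D.** *Let $k\ge2$, let $\ell_0\ge0$ be even, and let $2k<n\le2k+6+4\ell_0$. There is a metric on a ball, with all points tame and $\max\ell=\ell_0$, for which (1) with $q=q_*$ has positive solutions with arbitrarily large value at the centre.*

So the dimension bound in Theorem A is optimal for $k\ge2$ and even vanishing orders. We do not decide whether it can be lowered on closed manifolds. Theorem A gives no lower bound for $u$, and we do not remove (M) in general.

**Method.** We study one bubble and never analyse the others. The Taylor remainder of the convex function $u^q$ is nonnegative, and the dilation Jacobi field is positive outside a ball. Hence any further concentration enters a Pohozaev-type identity with a favourable sign. This is an infinitesimal analogue of the moving-spheres argument of [LZ], and it replaces the theory of isolated simple blow-up.

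The use of a Pohozaev quadratic form and of the mass follows Schoen's programme and [KMS]. The link with the second variation of total curvature comes from [B, GKW1, GKW2]. The alternative $n\le n^*(k)$ in (T) relies on the computer-assisted algebraic Theorem 1.2 of [GKW1]. Nothing else here depends on that theorem.

## 2. Preliminaries

On $\mathbb R^n$ let $s=(1+|y|^2)^{1/2}$, and let $[f]_t$ be the mean of $|f|$ on the ball $B_t$. We write $f=O_*(a)$ if $|\partial^jf|\le C_jas^{-j}$ for all $j$. Sums over $t$ are dyadic. Fix a radial cutoff $0\le\chi\le1$, equal to $1$ on $B_1$ and supported in $B_2$, and put $\chi_r=\chi(\cdot/r)$. We shall use
$$\big[\,|\cdot-y'|^{-m}\big]_t\le C(t+|y'|)^{-m}.\tag{2}$$

**Expansion of the operator.** For a trace-free symmetric matrix function $h$, let $P_h$ be the GJMS operator of the metric $e^h$. It is symmetric with respect to $dy$. By naturality, $P_hf$ is a sum of terms, each a smooth function of $h$ times derivatives of $h$ and $f$ of total order $2k$. Write
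$$P_{\epsilon h}=P_0+\epsilon A_1[h]+\epsilon^2A_2[h]+\cdots .$$
If $h=O_*(a)$ and $f=O_*(a')$, then
$$A_j[h]f=O(a^ja's^{-2k}).\tag{3}$$
If $a$ is bounded, the same bound holds for $P_hf$ minus its terms of order less than $j$.

**The bubble.** Put
$$U=s^{-m},\quad \Gamma=|y|^{-m},\quad V=c_*q_*U^{q_*-1},\quad L=P_0-V,$$
$$Z_0=(|y|^2-1)s^{-m-2},\qquad Z_i=y_is^{-m-2}\quad(1\le i\le n).$$
Then $P_0U=c_*U^{q_*}$. The metric $g_S=U^{4/m}dy^2$ is round, and $P_{g_S}$ acts on spherical harmonics of degree $j$ by $\prod_{i=-k}^{k-1}(n+2j+2i)$. This equals $c_*q_*$ only for $j=1$. Hence $L:\dot H^k\to\dot H^{-k}$ is Fredholm, with kernel spanned by $Z_0,\dots,Z_n$.

**Lemma 1.** *If $Lf=0$ on $\mathbb R^n$ and $[f]_t\to0$ as $t\to\infty$, then $f\in\operatorname{span}(Z_0,\dots,Z_n)$.*

*Proof.* We have $\int V|f|s^{-m}<\infty$, so $[\Gamma*(Vf)]_t\to0$ by (2). The polyharmonic function $f-b\Gamma*(Vf)$ therefore vanishes. Thus $f/U\in L^1(S^n)$ is an eigenfunction of $P_{g_S}^{-1}$ with eigenvalue $(c_*q_*)^{-1}$. ∎

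**Polynomial tensors.** Let $\mathcal P_j$ be the space of trace-free symmetric matrices of homogeneous polynomials of degree $j$, and let $\mathcal J_j=\{H\in\mathcal P_j:H(y)y=0\}$. Let $\mathcal W$ be the linearised Weyl tensor at the flat metric, and let
$$(\mathcal DX)_{ab}=\partial_aX_b+\partial_bX_a-\tfrac2n\operatorname{div}X\,\delta_{ab}.$$
For $n\ge4$ the linearised Weyl–Schouten theorem [GG] says that $\mathcal W(H)=0$ if and only if $H=\mathcal DX$ for some $X$. For $H\in\mathcal P_j$ we may take $X$ to be a homogeneous polynomial of degree $j+1$.

**Lemma 2.** *Let $n\ge4$ and $j\ge2$.*

(a) *$\mathcal W:\mathcal J_j\to\mathcal W(\mathcal P_j)$ is an isomorphism.*

(b) *For distinct $j$, the $O(n)$-modules $\mathcal K_j=\{\Xi\in\mathcal W(\mathcal P_j):\Delta\Xi=0\}$ have no irreducible constituent in common.*

*Proof.* (a) It suffices to show that $X\mapsto(\mathcal DX)y$ is injective, hence bijective, on homogeneous fields of degree $j+1$. Put $\phi=\operatorname{div}X/n$. If $(\mathcal DX)y=0$, then
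$$\nabla(X\cdot y)+jX=2\phi y.$$
Pairing with $y$ gives $(j+1)X\cdot y=|y|^2\phi$. Taking the divergence then gives
$$\Delta(|y|^2\phi)=(j+1)\big(4-(j-2)(n-2)\big)\phi.$$
The eigenvalues of $\phi\mapsto\Delta(|y|^2\phi)$ in degree $j$ are $(2i+2)(n+2j-2i)$ with $0\le2i\le j$. All exceed $4(j+1)$. So $\phi=0$, and then $X=0$.

(b) Degrees of different parity are distinguished by the action of $-I$. Next, $\mathcal J_j$ embeds in the sections of $S^2_0T^*S^{n-1}$. That space is multiplicity-free, by Frobenius reciprocity and the multiplicity-one branching from $O(n)$ to $O(n-1)$. Finally, $\Delta:\mathcal P_j\to\mathcal P_{j-2}$ is onto and commutes with $\mathcal W$. Hence
$$\mathcal J_j\cong\mathcal W(\mathcal P_j)\cong\mathcal K_j\oplus\mathcal K_{j-2}\oplus\cdots,$$
and (b) follows. ∎

## 3. The reduced energy

The sign of the following second variation is due to Gong, Kim and Wei [GKW1, GKW2]. We include a short proof along the same lines. "TT" means trace-free and divergence-free.

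**Lemma 3.** *Let $h$ be a TT tensor on the unit sphere $(S^n,g_0)$, and let $g_\epsilon=g_0e^{\epsilon h}$. At $\epsilon=0$,*
$$\partial_\epsilon P_{g_\epsilon}1=0,\qquad \partial_\epsilon^2\int P_{g_\epsilon}1\le-c\|h\|_{H^k}^2 .$$

*Proof.* First let $(\nabla^*\nabla+2)h=\lambda h$, with $|h|^2$ of mean $1$. Write the formal Poincaré metric of $g_\epsilon$ [FG] as $g_+=dt^2+\sinh^2t\,\gamma$. Here $\gamma$ is a power series in $z=-1/\sinh^2t$:
$$\gamma=g_\epsilon+z\big(\mathrm{Schouten}(g_\epsilon)-\tfrac12g_\epsilon\big)+\cdots .$$
Since $2k<n$, the Einstein equations hold through order $z^k$. Put $\theta=z\partial_z$ and $\varrho=\tanh t=(1-z)^{-1/2}$. The series $\varrho$ has positive coefficients, and
$$\partial_t+a\coth t=\varrho^{-1}(a-2\theta)$$
for constant $a$. Subscripts below denote coefficients in $z$.

*First variation.* We have $\gamma=g_0+\epsilon\phi(z)h+O(\epsilon^2)$, where $\phi_0=1$ and the linearised Einstein equation is $\phi_{tt}+n\coth t\,\phi_t=-\lambda z\phi$. With $p=-\phi_t$ this reads
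$$2\theta\phi=\varrho p,\qquad(n-2\theta)p=\lambda z\varrho\phi.$$
So $p_0=0$, and by induction $p_i,\phi_i\ge c\lambda^i$ for $1\le i\le k$.

*Volume.* The function $\partial_t\log\sqrt{\det\gamma}$ is $O(\epsilon^2)$. Let $Y(z)$ be the mean of its $\epsilon^2$ coefficient, so $Y_0=0$. The mean scalar curvature of $g_\epsilon$ is $n(n-1)-\lambda\epsilon^2/4+O(\epsilon^3)$, which gives $Y_1=\lambda/(8(n-1))$. The equation $\mathrm{Ric}(\partial_t,\partial_t)=-n$ gives $(\partial_t+2\coth t)Y=-p^2/4$, that is,
$$(2\theta-2)Y=\varrho p^2/4.$$
Hence $Y_i\ge c\lambda^i$ for $1\le i\le k$.

*The GJMS operator.* By [GZ] there is $u=(\sinh t)^{-m/2}f$, with $f$ a polynomial in $z$ of degree at most $k-1$ and $f_0=1$, such that
$$\big(\Delta_{g_+}+\tfrac{n^2}4-k^2\big)u=(\sinh t)^{-m/2}\big(C_kz^kP_{g_\epsilon}1+O(z^{k+1})\big),\qquad C_k>0.$$
For $\epsilon=0$, the operator induced on series $f(z)$ is
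$$\mathcal T=4\theta(\theta-k)+z\big(\tfrac m2+2\theta\big)\big(n-1-\tfrac m2-2\theta\big).$$
Thus $(\mathcal Tf)_i=-4i(k-i)f_i+b_if_{i-1}$, with $b_i>0$ for $1\le i\le k$. At $\epsilon=0$ we get $f_i>0$ for $i<k$. Writing $-u_t=(\sinh t)^{-m/2}\tilde f$ at $\epsilon=0$, we have
$$\big(n-\tfrac m2-2\theta\big)\tilde f=\big(\tfrac{n^2}4-k^2\big)\varrho f+O(z^k),$$
so $\tilde f_i>0$ for $i<k$ as well.

The unperturbed $u$ depends only on $t$, so it solves the perturbed problem up to $O(\epsilon^2)$. This proves the first claim. Let $\bar f$ and $\Pi$ be the means of the $\epsilon^2$ coefficients of $f$ and $P_{g_\epsilon}1$. Then
$$\mathcal T\bar f-Y\tilde f=C_k\Pi z^k+O(z^{k+1}),\qquad\bar f_0=0.$$
Inductively $\bar f_i\le0$ for $i<k$. The coefficient of $z^k$ then gives $C_k\Pi\le-Y_k\tilde f_0\le-c\lambda^k$.

For a finite sum of eigentensors with distinct eigenvalues, the cross terms in $Y$ have mean zero. The general case follows by density. ∎

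Call a trace-free symmetric $H$ *admissible* if $H=O_*(s^d)$ for some $d<m/2$. Then $A_1[H]U\in L^{2n/(n+2k)}\subset\dot H^{-k}$. For $\psi\in\dot H^k$ set
$$\mathcal B(H,\psi)=\tfrac12\int UA_2[H]U+\int\psi A_1[H]U+\tfrac12\int\psi L\psi .$$

Consider the functional $\mathcal S(\gamma)=\int\big(\frac12P_\gamma1-\frac{c_*}{q_*+1}\big)dv_\gamma$ on metrics on $S^n$. Its gradient at $g_S$ is a constant multiple of $g_S$ by symmetry, and it vanishes because $P_{g_S}1=c_*$. If $H$ has compact support and $\psi/U$ is smooth on $S^n$, conformal covariance gives
$$\mathcal S\big((U+\epsilon\psi)^{4/m}e^{\epsilon H}\big)=\mathcal S(g_S)+\tfrac\epsilon2\int UA_1[H]U+\epsilon^2\mathcal B(H,\psi)+O(\epsilon^3).$$
So $\int UA_1[H]U=0$. By approximation and scaling this holds for all admissible $H$, and with $U$ replaced by $U_{\zeta,\lambda}=\lambda^{-m/2}U((\cdot-\zeta)/\lambda)$. Differentiating in $(\zeta,\lambda)$ shows that $A_1[H]U\perp\ker L$. Therefore
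$$L\psi=-A_1[H]U\tag{4}$$
has solutions in $\dot H^k$.

These solutions all give $\mathcal B(H,\psi)$ the same value, which we call $F(H)$. It is an $O(n)$-invariant quadratic form, and $F(\chi_rH)\to F(H)$ as $r\to\infty$ by dominated convergence. Completing the square gives, for every $\psi\in\dot H^k$,
$$|\mathcal B(H,\psi)-F(H)|\le C\,\|L\psi+A_1[H]U\|^2_{L^{2n/(n+2k)}}.\tag{5}$$

Let $H$ have compact support. On $S^n$, decompose it into a TT part $H^{TT}$, a Lie derivative of $g_S$, and a conformal part. Lie derivatives lie in the kernel of the Hessian $\mathcal S''$. The TT and conformal parts are $\mathcal S''$-orthogonal by the first claim of Lemma 3. The conformal part is absorbed by a shift of $\psi$. Lemma 3 and the Sobolev inequality now give
$$F(H)=\tfrac12\mathcal S''(H^{TT},H^{TT})\le-c\Big(\int|H^{TT}|^{2n/m}s^{-2n}dy\Big)^{m/n}.\tag{6}$$
Here tensors are viewed as endomorphisms, so that $\mathcal W(H^{TT})=\mathcal W(H)$ on $\mathbb R^n$.

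**Lemma 4.** (a) *Let $H$ be admissible and let $\psi\in\dot H^k$ solve (4). Put $V_2=\frac12c_*q_*(q_*-1)U^{q_*-2}$ and*
$$D(Z)=\int\big(UA_2[H]Z+\psi A_1[H]Z-V_2\psi^2Z\big).$$
*At $(\zeta,\lambda)=(0,1)$, the function $F(H(\zeta+\lambda\,\cdot))$ has $\lambda$-derivative $\frac m2D(Z_0)$ and $\zeta_i$-derivative $mD(Z_i)$.*

(b) *For $n\ge4$ and polynomials $H$ of degree less than $m/2$, $F(H)$ is a negative definite quadratic form in $\mathcal W(H)$.*

(c) *Let $m\ge4$ be even and $H\in\mathcal J_{m/2}$. Put*
$$\Psi_H=-b\Gamma*(A_1[H]\Gamma),\qquad J_H=\Gamma A_2[H]\Gamma+\Psi_HA_1[H]\Gamma .$$
*These are homogeneous of degrees $-m/2$ and $-n$, and $\int_{S^{n-1}}J_H\le-c|H|^2$.*

*Proof.* (a) Apply (5) to $H(\zeta+\lambda\,\cdot)$ and $\lambda^{m/2}\psi(\zeta+\lambda\,\cdot)$, and change variables. Up to $O(|\zeta|^2+|\lambda-1|^2)$, the function equals the expression $\mathcal B(H,\psi)$ with $U$ replaced by $U_{\zeta,\lambda}$, also inside $L$. Now differentiate, using $\partial_\lambda U_{\zeta,\lambda}=\frac m2Z_0$ and $\partial_{\zeta_i}U_{\zeta,\lambda}=mZ_i$.

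(b) If $\mathcal W(H)\ne0$, pairing with a test tensor bounds the integral in (6) for $\chi_rH$ from below, uniformly in large $r$. So $F(H)<0$. If $\mathcal W(H)=0$, then $H=\mathcal DX$ with $X$ a polynomial of degree less than $m/2+1$, and $F(H)=\lim F(\mathcal D(\chi_rX))=0$. Thus $F$ is negative semidefinite with null space $\ker\mathcal W$.

(c) Let $H\neq0$ and $\psi_r=\chi_r(1-\chi)\Psi_H$. Then
$$|L\psi_r+A_1[\chi_rH]U|\le Cs^{m/2-n}\big(s^{-1}+1_{\{r\le|y|\le2r\}}\big),$$
which is bounded in $L^{2n/(n+2k)}$. By (5),
$$F(\chi_rH)=\mathcal B(\chi_rH,\psi_r)+O(1)=\tfrac12\log r\int_{S^{n-1}}J_H+O(1).$$
By Lemma 2, $\mathcal W(H)\neq0$. Pairing it with dilates of one test tensor shows that $|(\chi_rH)^{TT}|$ has mean at least $ct^{m/2}$ on $B_{2t}\setminus B_t$, for $1\le t\le r/2$. Each such annulus contributes at least a fixed positive amount to the integral in (6). Hence $F(\chi_rH)\to-\infty$, and $\int_{S^{n-1}}J_H<0$. ∎

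**Proposition 5.** *Let $0\ne H\in\bigoplus_{2\le j<m/2}\mathcal J_j$ satisfy $D(Z_i)=0$ for $1\le i\le n$. Then $D(Z_0)<0$ in each of the following cases:*

(i) *$\Delta\mathcal W(H)=0$;*

(ii) *$\mathcal W(H)$ is homogeneous about some point $\zeta$;*

(iii) *$n\le n^*(k)$.*

*Proof.* (i) By Lemmas 2(b) and 4(b), the homogeneous parts $H_j$ are $F$-orthogonal. So $\frac m2D(Z_0)=\sum_j2jF(H_j)<0$.

(ii) Let $l$ be the degree of $\mathcal W(H)$. By Lemma 4(b),
$$F\big(H((1-\lambda)\zeta+\lambda\,\cdot)\big)=\lambda^{2l+4}F(H).$$
Differentiating at $\lambda=1$ gives $\frac m2D(Z_0)=(2l+4)F(H)<0$.

(iii) Theorem 1.2 of [GKW1] states that for $n\le n^*(k)$ the Pohozaev form is positive definite on $\bigoplus_{2\le j<m/2}\mathcal J_j$. Up to positive normalisation, that form is $-\partial_\lambda|_{\lambda=1}$ of the Hessian of normalised total $Q$-curvature at the round metric, evaluated on the TT part of $H(\lambda\,\cdot)$. By (6), this says $\partial_\lambda|_{\lambda=1}F(H(\lambda\,\cdot))<0$. ∎

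## 4. Proof of Theorems A and B

Suppose that a sequence of solutions is unbounded on a compact set. We omit the index and pass to subsequences freely. Fix open sets $\Omega'\Subset\Omega\Subset M$ containing the compact set, with $\Omega'=\Omega=M$ under (P).

### 4.1. Choice of a bubble

For a cutoff $\zeta$ and a large power $p$, the test-function argument of Mitidieri and Pohozaev gives
$$\int u^q\zeta^p\le C\int u\zeta^{p-2k}\le C\Big(\int u^q\zeta^p\Big)^{1/q}.$$
Hence
$$\int_{\Omega'}u^q\le C\|u\|_{L^1(\Omega)}\le C.\tag{7}$$
A parametrix of $P_g$, cut off close to the diagonal, gives for $x\in\Omega'$
$$f(x)=\int\mathsf K(x,\cdot)P_gf+\int\mathsf R(x,\cdot)f.\tag{8}$$
Both kernels are supported as near the diagonal as we wish. Moreover $\mathsf R$ is bounded, $\mathsf K\ge0$, and $\mathsf K=(b+o(1))d_g^{-m}$ as $d_g\to0$.

Choose a small ball $B\Subset\Omega'$ such that $u$ is unbounded on the concentric half ball. Rescale at a maximum point of $\operatorname{dist}(\cdot,\partial B)^{2k/(q-1)}u$. The limit is an entire solution of $P_0v=c_*v^{\lim q}$ with $0\le v\le v(0)=1$. It is positive by (7), (8) and Fatou's lemma.

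By [WX], positive entire solutions do not exist for exponents in $(1,q_*)$, and for the exponent $q_*$ they are the $U_{\zeta,\lambda}$. So $\tau:=q_*-q\to0$ and the limit is $U$. Since $U$ has a strict maximum, we may move the centre to a critical point $\xi$ of $u$. Let $x_0=\lim\xi$.

Take conformal normal coordinates at $\xi$. After multiplying $\kappa$ by a factor $1+O(|x|^{m+1})$, we have $\kappa^{4/m}g=e^{\hat h}$ with
$$\operatorname{tr}\hat h=0,\qquad\hat h=O(|x|^2),\qquad\hat h(x)x=O(|x|^{m+2}).$$
After scaling $g$ by a constant, the chart contains $\overline B_3$ and lies in $\Omega'$. Set
$$\nu=1/u(\xi),\quad\mu=\nu^{(q-1)/2k},\quad R=1/\mu,$$
$$v(y)=\nu\,(u/\kappa)(\mu y),\quad h(y)=\hat h(\mu y),\quad K(y)=\kappa(\mu y)^{-\tau},\quad w=v-U.$$
Then $\nu\le\mu^{m/2}$, $w\to0$ in $C^{2k}_{\rm loc}$, $w(0)=0$ and $\nabla w(0)=0$. On $B_{3R}$,
$$P_hv=c_*Kv^q=P_0U+Vw+N+E,\tag{9}$$
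where
$$N=c_*K(v^q-U^q-qU^{q-1}w),\qquad E=c_*(KU^q-U^{q_*})+(c_*qKU^{q-1}-V)w.$$
By convexity and direct estimation,
$$0\le N\le C(v^q+U^q),\qquad|E|\le C\tau s^{-2k-1}(U+|w|).\tag{10}$$
Define
$$\beta=\mu^m+\nu\|u\|_{L^1(\Omega)},\qquad\Lambda=\int_{B_{3R}}Ns^{-m},\qquad\delta=\Lambda+\tau+\beta .$$
By (7) and scaling,
$$\beta\le C\mu^{m/2},\qquad[w]_{3R}+\mu^m\int_{B_{3R}}N\le C\beta.\tag{11}$$

Let $H\in\bigoplus_{2\le j\le m/2}\mathcal J_j$ be the Taylor polynomial of $h$ of degree at most $m/2$. Let $H^\sharp$ be its part of degree exactly $m/2$, which is zero unless $m\ge4$ is even. With $|H|$ the norm of the coefficients, put
$$\sigma=|H|+\mu^{m/2},\qquad e(t)=\sigma\big(t^{-1/4}+(\mu t)^{1/4}\big).$$
Note that $\sigma\to0$ and $|H^\sharp|\le C\mu^{m/2}$. If $\ell(x_0)$ is finite, the limit of $\hat h$ has a nonzero Taylor coefficient of degree at most $\ell(x_0)+2$. Hence
$$\sigma\ge c\mu^{\ell(x_0)+2}\quad\text{if }\ell(x_0)+2\le m/2.\tag{12}$$

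Taylor's formula gives, on $B_{3R}$,
$$h=O_*\big(\min\{(\mu s)^2,\sigma s^{m/2}\}\big),\qquad h-H^\sharp=O_*\big(e(s)s^{m/2}\big).$$
Also $(\mu s)^2\sigma\le Ce(s)\le C\sigma$. For $f=O_*(a)$, (3) therefore yields
$$\begin{aligned}
|(P_h-P_0)f|&\le C\min\{(\mu s)^2,\sigma s^{m/2}\}\,as^{-2k},\\
|(P_h-P_0-A_1[H^\sharp])f|&\le Ce(s)s^{m/2}\,as^{-2k},\\
|(P_h-P_0-A_1[h]-A_2[H^\sharp])f|&\le C\sigma e(s)s^{m}\,as^{-2k}.
\end{aligned}\tag{13}$$
Finally put $\psi^\sharp=(1-\chi)\Psi_{H^\sharp}=O_*(|H^\sharp|s^{-m/2})$ and $w_1=w-\psi^\sharp$.

### 4.2. An averaged linear estimate

**Lemma 6.** *For $1\le t\le3R$,*
$$[w_1]_t\le C\omega(t),\qquad\text{where }\ \omega(t)=e(t)t^{-m/2}+\delta.$$
*Consequently $[w]_t\le C(\sigma t^{-m/2}+\delta)$, and $w/(\sigma+\delta)$ is precompact in $C^1_{\rm loc}$.*

*Proof.* By (13) and the definition of $\Psi_{H^\sharp}$,
$$|(P_h-P_0)U+P_h\psi^\sharp|\le Ce(s)s^{m/2-n}.$$
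So (9) and (10) give
$$|P_hw_1|\le C\big(s^{-2k-1}|w_1|+N+\tau s^{-n-1}+e(s)s^{m/2-n}\big).$$
By conformal covariance, (8) rescales to
$$|w_1(y)|\le C\int_{B_{3R}}|y-y'|^{-m}|P_hw_1|\,dy'+C[w_1]_{3R}\qquad(|y|\le2R).$$
We average this using (2) and (11), and use (11) alone for $t\ge2R$. This gives
$$[w_1]_t\le C\omega(t)+C\int_{B_{3R}}(t+|y|)^{-m}s^{-2k-1}|w_1|.$$

Let $X=\max_{1\le t\le 3R}[w_1]_t/\omega(t)$. Since $\omega(t)$ decreases and $t^m\omega(t)$ increases, the annulus $|y|\sim t'$ contributes at most $CX\omega(t)/t'$ to the last integral. For every $S\ge1$ we obtain
$$[w_1]_t\le C\Big(1+\frac XS\Big)\omega(t)+Ct^{-m}\int_{B_S}|w_1|.\tag{14}$$

On compact sets $N=O(w^2)=o(1)w$, so
$$P_hw_1=(V+o(1))w_1+O(\omega(1)).\tag{15}$$
Suppose $X\to\infty$. By interior estimates, $w_1/(X\omega(1))$ converges in $C^1_{\rm loc}$ to a solution $f$ of $Lf=0$ with $f(0)=0$ and $\nabla f(0)=0$. By (14), $[f]_t\le C/S+C_St^{-m}$ for every $S$. So $f=0$ by Lemma 1.

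Now divide (14) by $X\omega(t)$ at the maximising $t$. This gives $1\le C/S+o(1)$, which is false for large $S$. Hence $X$ is bounded. The last assertion follows from (15). ∎

### 4.3. The main inequality

Testing (9) with $\varphi\in C_c^\infty(B_{3R})$ gives
$$\int\varphi N+\int\varphi E-\int wL\varphi=\int UA_1[h]\varphi+\int I_\varphi,\tag{16}$$
where
$$I_\varphi=U(P_h-P_0-A_1[h])\varphi+w(P_h-P_0)\varphi .$$

Let $\rho\in[\mu^{1/3},\frac12]$, possibly varying along the sequence, and put $T=\rho R$. Then $T\to\infty$ and $T^{-1}\le\rho^2$. Define
$$\Gamma_T=(T^2+|y|^2)^{-m/2},\qquad\Theta_T=P_0\Gamma_T=c_*T^{2k}(T^2+|y|^2)^{-(n+2k)/2}.$$
Our test functions are
$$\varphi_0=\chi_R(Z_0-\Gamma_T),\qquad\varphi_i=\chi_RZ_i\quad(1\le i\le n).$$
Let $\pi(t)=\min\{1,T^2/t^2\}$. From
$$Z_0-\Gamma_T=s^{-m}\Big(1-2s^{-2}-\big(1+(T^2-1)s^{-2}\big)^{-m/2}\Big)$$
we obtain, for large $T$,
$$\varphi_0=O_*(\pi(s)s^{-m}),\qquad\varphi_0\ge c\chi_R\pi(s)s^{-m}\ \text{ for }|y|\ge2.\tag{17}$$

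**Lemma 7.** *For each fixed $S\ge2$, eventually*
$$\begin{aligned}\int\varphi_0N&+\int\chi_R\Theta_Tw+c\tau+c|H^\sharp|^2\log T\\&\le\int_{B_S}I_{\varphi_0}+C(S^{-1/4}+\rho^{1/4})\sigma^2+C(\rho^{7/4}+\tau)\delta+CT^{-m-1/2},\end{aligned}$$
*with $c,C>0$ independent of $S$ and $\rho$.*

*Proof.* We estimate the terms of (16).

*The term with $E$.* By (10), Lemma 6 and dominated convergence,
$$\int\varphi_0E=\tau\big(c_1+o(1)+O(\delta)\big),\qquad c_1=c_*\int U^{q_*}Z_0\log(1/U).$$
Here $c_1>0$. Indeed $\int U^{q_*}Z_0=0$, the function $Z_0$ has the sign of $|y|-1$, and $\log(1/U)$ increases with $|y|$.

*The term with $L$.* We have
$$-L\varphi_0=\chi_R\Theta_T-\chi_RV\Gamma_T+O(\rho^2R^{-n})1_{B_{2R}}.$$
The last term contributes $O(\rho^2\beta)$ by (11). The middle term contributes at most
$$C\sum_tt^{-2k}\Big(\frac t{T+t}\Big)^m(\sigma t^{-m/2}+\delta)\le C\big(\sigma T^{-\frac{m+1}2}+\delta T^{-1}\big)\le C\big(\rho\sigma^2+T^{-m-\frac12}+\rho^2\delta\big).$$

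*The term linear in $h$.* Integration by parts writes it as $\int\langle h,\Sigma\rangle$, where $|\Sigma|\le C\pi(s)s^{-m-n}$. The symmetric tensor $\Sigma$ is formed by contraction from derivatives of $U$ and $\varphi_0$. By rotational symmetry it has the form $aI+y\otimes Y+Y\otimes y$. Since $\operatorname{tr}h=0$ and $|hy|\le C(\mu s)^{m+1}|y|$, this term is at most
$$C\mu^m\sum_t\mu t\,\pi(t)\le C\rho\sigma^2.$$

*The tail of $I_{\varphi_0}$.* On the annulus $|y|\sim t\ge S$, first replace $I_{\varphi_0}$ by
$$UA_2[H^\sharp]\varphi_0+\psi^\sharp A_1[H^\sharp]\varphi_0.$$
By (13) and Lemma 6, the $L^1$ error is at most $C\pi(t)\big(\sigma e(t)+(\mu t)^2\delta\big)$. These errors sum to at most
$$C(S^{-1/4}+\rho^{1/4})\sigma^2+C\rho^2|\log\rho|\,\delta.$$
Next replace this expression by $J_{H^\sharp}1_{B_T}$. For $2\le|y|\le T$, both $U-\Gamma$ and $\varphi_0-\Gamma$ are $O_*(s^{-m}(s^{-2}+s/T))$. For $|y|\ge T$ we use (17). The new error is at most $C|H^\sharp|^2(t^{-2}+\min\{t/T,T/t\})$, with sum at most $C|H^\sharp|^2$.

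Finally, Lemma 4(c) gives
$$\int_{B_T\setminus B_S}J_{H^\sharp}\le-c|H^\sharp|^2\log(T/S).$$
Since $T\to\infty$, this absorbs the last error. ∎

Because $v\ge0$, and $\int\Theta_TU\le CT^{-m}$, we also have
$$\int\chi_R\Theta_Tw\ge c\inf_{B_{3R}}v-CT^{-m}.\tag{18}$$

### 4.4. First application: a bound for $\delta$

Take $S=2$ and $\rho$ constant. Lemma 6 and the local convergence $w\to0$ give
$$\int_{B_2}(N+|I_{\varphi_0}|)\le C\sigma^2+o(\delta).$$
Since $N\ge0$, Lemma 7, (17) and (18) imply
$$\int_{B_T}Ns^{-m}+\tau+|H^\sharp|^2\log T+\inf_{B_{3R}}v\le C_\rho\sigma^2+(C\rho^{7/4}+o(1))\delta.\tag{19}$$
By (11), the part of $\Lambda$ outside $B_T$ is at most $C_\rho\beta$. Choosing $\rho$ small gives
$$\delta\le C(\sigma^2+\beta).\tag{20}$$

Under (P), the Green function has a positive lower bound and is integrable. So $\inf u\ge c\int u^q\ge c\|u\|_{L^1}$, and hence $\inf v\ge c(\beta-\mu^m)$. Insert this and (20) into (19), with a smaller constant $\rho$. We get $\beta\le C\sigma^2$, and then
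$$\delta+|H^\sharp|^2|\log\mu|\le C\sigma^2\qquad\text{under (P).}\tag{21}$$

### 4.5. Second application: passing to the limit

Let $\vartheta=\lim\mu^m/\sigma^2\in[0,1]$. We claim that one can choose $\rho\to0$ so that, for some $c>0$,
$$\delta+|H^\sharp|=o(\sigma),\qquad\rho^{7/4}\delta+T^{-m-1/2}=o(\sigma^2),\qquad\int\chi_R\Theta_Tw\ge(c\vartheta+o(1))\sigma^2.\tag{22}$$

*In Theorem A.* Here $m\ge7$, and (12) gives $\sigma^2\ge c\mu^{(m+1)/2}$. So $\vartheta=0$. Take $\rho=\mu^{1/3}$. Then $T^{-m}=\mu^{2m/3}$ and $\rho^{7/4}\beta\le C\mu^{m/2+7/12}$ are both $o(\sigma^2)$. Now (22) follows from (18) and (20).

*In Theorem B, if $\vartheta=0$.* Let $\rho\to0$ so slowly that $T^{-m}=o(\sigma^2)$, and use (18) and (21).

*In Theorem B, if $\vartheta>0$.* Then $|H|\le C\mu^{m/2}$, and $|H^\sharp|=o(\mu^{m/2})$ by (21). So all Taylor coefficients of $\hat h$ of degree at most $m/2$ tend to zero. Thus $2\ell(x_0)+4>m$, and $\mathfrak m(x_0)>0$ by (M).

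Since $G_g>0$, we may restrict Green's representation of $u$ to $B_{S\mu}$. Letting $S\to\infty$ afterwards and using $bc_*\int U^{q_*}=1$, we find
$$\liminf\mu^{-m}v(x/\mu)\ge b^{-1}G_{\hat g}(x_0,x)\qquad(x\ne0),$$
where $\hat g$ is the limiting metric at $x_0$. For fixed $\rho$, Fatou's lemma and $U\le\Gamma$ give
$$\liminf\mu^{-m}\int\chi_R\Theta_Tw\ge b^{-1}\int\chi\Theta_\rho\big(G_{\hat g}(x_0,x)-b|x|^{-m}\big)dx .$$
The radial densities $\Theta_\rho$ have constant total mass and concentrate at $0$ as $\rho\to0$. So the right side is at least a fixed $c>0$ for all small $\rho$. Letting $\rho\to0$ slowly proves (22).

Now
$$h/\sigma\to H_\infty\in\bigoplus_{2\le j<m/2}\mathcal J_j\ \text{ in }C^\infty_{\rm loc},\qquad|H_\infty|+\sqrt\vartheta=1.$$
By Lemma 6, $w/\sigma\to\psi$ in $C^1_{\rm loc}$, where $\psi$ solves (4) for $H_\infty$ and $[\psi]_t\le Ct^{-m/2}$. Applying Lemma 1 to its difference with a solution in $\dot H^k$ shows that $\psi\in\dot H^k$. Also $N/\sigma^2\to V_2\psi^2$ locally uniformly. Dividing Lemma 7 by $\sigma^2$ gives
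$$\begin{aligned}c\vartheta&+\limsup\sigma^{-2}\Big(c\tau+\int_{|y|>S}\varphi_0N\Big)\\&\le\int_{B_S}\big(UA_2[H_\infty]Z_0+\psi A_1[H_\infty]Z_0-V_2\psi^2Z_0\big)+CS^{-1/4}.\end{aligned}$$
Letting $S\to\infty$, and separately taking $S=2$, we obtain
$$D(Z_0)\ge c\vartheta,\qquad\tau+\int_{|y|>2}\varphi_0N\le C\sigma^2.\tag{23}$$

Next use $\varphi_i=O_*(s^{-m-1})$ in (16). Note that $\mu\delta=o(\sigma^2)$, because $\mu\le\rho^3$. The terms are estimated as follows.

- For $|y|\ge S$, (17) gives $|\varphi_i|\le C(S^{-1}+R/T^2)\varphi_0$, and $R/T^2\le\mu^{1/3}$. So $\int_{|y|>S}|\varphi_i|N\le(C/S+o(1))\sigma^2$ by (23).
- $\int\varphi_iE=o(\tau)=o(\sigma^2)$, since $Z_i$ is odd.
- $|\int wL\varphi_i|\le C\mu\beta=o(\sigma^2)$ by (11).
- $|\int UA_1[h]\varphi_i|\le C\mu^{m+1}|\log\mu|=o(\sigma^2)$. Indeed $\varphi_i$ is $y_i$ times a radial function, so $\Sigma$ again has the form $aI+y\otimes Y+Y\otimes y$.
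- By (13) and Lemma 6, $\int_{|y|>S}|I_{\varphi_i}|\le C\sum_{S\le t\le 2R}t^{-1}(\sigma^2+(\mu t)^2\delta)\le C\sigma^2/S+C\mu\delta$.

Divide by $\sigma^2$, pass to the limit, and let $S\to\infty$. This gives $D(Z_i)=0$ for $1\le i\le n$.

### 4.6. The contradiction

If $H_\infty=0$, then $\vartheta=1$, while $D(Z_0)=0$ by Lemma 4(a). This contradicts (23). So $H_\infty\ne0$, and it suffices to check that one case of Proposition 5 applies.

If $n\le n^*(k)$, case (iii) applies. Otherwise $x_0$ is tame. The tensor $\Xi=\mathcal W(H_\infty)$ is nonzero by Lemma 2. By conformal invariance of $W$,
$$\sigma^{-1}\mu^{2+j}(\nabla^jW)(\mu y)\to\partial^j\Xi(y)$$
locally uniformly, for each $j$. Let $r$ be as in the definition of tameness.

If $r(\xi)/\mu\to\infty$, then at the points $\mu y$,
$$\mu^4|\Delta W|\le C\Big(\frac{\mu^2}{r^2}\mu^2|W|+\frac\mu r\mu^3|\nabla W|\Big)=o(\sigma).$$
So $\Delta\Xi=0$, and case (i) applies.

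If $r(\xi)/\mu$ is bounded, then $\Xi$ vanishes to order at least $\ell(x_0)$ at some point $\zeta$. Since $\Xi\ne0$, this forces $\ell(x_0)+2<m/2$. Then (12) shows that $\deg\Xi\le\ell(x_0)$. So $\Xi$ is homogeneous about $\zeta$, and case (ii) applies.

In each case $D(Z_0)<0$, contradicting (23). The solutions are therefore locally bounded, and elliptic estimates give the $C^{2k}$ bounds.

Under (P), a nonzero solution satisfies $\|u\|_\infty\le C\|u\|_\infty^q$, so $\|u\|_\infty\ge c$. The gradient bound then gives $\int u^q\ge c$, and hence $\inf u\ge c$. This proves Theorems A and B. ∎

## 5. Proof of Corollary C

Normalise $\mathrm{Ric}=(n-1)g$. Every point is tame. By [FG],
$$P_g=\prod_{j=1}^k\big(-\Delta+(\tfrac n2+j-1)(\tfrac n2-j)\big).$$
So (P) holds. Moreover $G_g=\int_0^\infty a(t)p_t\,dt$, where $p_t$ is the heat kernel and $a>0$ is a convolution of exponentials depending only on $n$ and $k$.

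The Cheeger–Yau theorem [CY] gives $p_t(\xi,x)\ge p_t^{S^n}(d)$, where $d=d_g(\xi,x)$. As $t\to\infty$, the difference tends uniformly to $1/\mathrm{vol}(M)-1/\mathrm{vol}(S^n)$. This is positive by Bishop's theorem. Hence
$$G_g(\xi,x)\ge b\,(2\sin(d/2))^{-m}+c,\qquad c>0.\tag{24}$$

Let $l=\ell(\xi)$ satisfy $2l+4\ge m+1$; if $l=\infty$, use a large integer instead. Write the shape operator of the distance spheres about $\xi$ as $\cot d\cdot I+B$. The Riccati equation shows that $B'+2\cot d\,B+B^2$ is a component of $W$, so it is trace-free and $O(d^l)$. Thus $B=O(d^{l+1})$, and taking the trace gives $\operatorname{tr}B=O(d^{2l+3})$. The polar volume density is therefore $\sin^{n-1}d\,(1+O(d^{m+1}))$.

It follows that $\hat g=\cos^{-4}(d/2)\,g$ is a conformal normal metric near $\xi$, with $|x|=2\tan(d/2)$. In this metric (24) becomes
$$G_{\hat g}(\xi,x)\ge b|x|^{-m}+c+O(|x|).\tag{25}$$

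Any other conformal normal factor differs from this one by a factor $1+O(|x|^{m+1})$. Indeed, a first difference $f$ of degree $j\in[2,m]$ would change the determinant at order $j$ by a nonzero multiple of $|x|^2\Delta f+(n-2)j(j-1)f$, which is nonzero [LP, §5]. So (25) holds for every choice. Thus (M) holds and Theorem B applies. ∎

## 6. Proof of Theorem D

The solutions will be a bubble placed on a function that behaves like $|x|^2$.

**The metric.** Let $d=\ell_0+2$ and
$$\mathcal E=\{H\in\mathcal J_d:\operatorname{div}H=0,\ \Delta H=0\}.$$
With $z_1=y_1+iy_2$ and $z_2=y_3+iy_4$, this space contains $\operatorname{Re}\big(z_1^{d-2}(z_1dz_2-z_2dz_1)^2\big)$. By equivariance, evaluation at a unit vector $y$ maps $\mathcal E$ onto the irreducible module $S_0^2(y^\perp)$, whose dimension exceeds $n-1$. By Sard's theorem some $H\in\mathcal E$ has no zero on the unit sphere.

Take $g=e^H$. The linearised Ricci tensor of $H$ vanishes, and $\mathcal W(H)(\cdot,y,\cdot,y)=\pm\frac12d(d+1)H$. So $|W|\asymp|x|^{\ell_0}$ near $0$. On a small ball all points are tame and $\max\ell=\ell_0$.

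The coefficient tensor of $H$ is totally trace-free and $Hy=0$. So every scalar formed linearly from it by contraction with $y$ vanishes, and $A_1[H]U=0$. Since $d$ is even, we can work with even functions.

**Weights.** Put $h=\mu^dH$, $\epsilon=\mu^{m/2+2}$, $v_0=U+\epsilon s^2$ and $T=\rho/\mu$, where $\rho$ is small and fixed and $\mu\to0$. Then $P_0s^2=0$ because $k\ge2$. Also $v_0\ge c\mu^{\alpha_0}$, where $\alpha_0=\frac m2+\frac m{m+2}$. Choose
$$\alpha_0<\alpha<\min\{m,\tfrac m2+1\},\qquad\gamma=\min\{m-\alpha,\tfrac12\}.$$
The hypothesis $m\le4d-2$ gives $\alpha<2d$. Define
$$\omega_1=\mu^\alpha+\epsilon s^2(\mu s)^{1/2},\qquad\omega_2=s^{-2k}\big(\mu^\alpha s^{-\gamma}+\epsilon s^2(\mu s)^{1/2}\big).$$
On $B_{3T}$ we have $\omega_1\le v_0/2$.

**A right inverse of $L$.** Let $f$ be even with $|f|\le s^{-2k-\gamma}$. We have $L1=-V$. Also $\int VZ_0\neq0$, as one sees by differentiating $\int U_{0,\lambda}^{q_*}=\lambda^{m/2}\int U^{q_*}$. So subtracting a bounded multiple of $L1$ makes $f$ orthogonal to all $Z_i$. The generalised inverse of $L$, transferred from the sphere, has kernel $O(|y-y'|^{-m})$. This gives a bounded even solution of $L\phi=f$.

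Next let $f$ be even and compactly supported, with $|f|\le s^{5/2-2k}$. Integrate $f$ against $b|y-y'|^{-m}$, subtracting for $|y'|>1$ the Taylor polynomial of degree two of this kernel at $y=0$. The result $\phi_1$ satisfies $P_0\phi_1=f$ and $|\phi_1|\le Cs^{5/2}$. The error $V\phi_1=O(s^{-2k-3/2})$ is removed by the previous step.

We split a general $f$ in proportion to the two terms of $\omega_2$. This gives a linear right inverse $\mathcal G$ of $L$ on even compactly supported functions, with $|\mathcal Gf|\le C\omega_1$ whenever $|f|\le\omega_2$. By Schauder estimates, $\mathcal G$ is bounded uniformly in $\mu$ and $\rho$ from $C^{0,1/2}_{\omega_2}$ to $C^{2k,1/2}_{\omega_1}$. These weighted norms are taken scale-invariantly on the balls $B(y,s/4)$.

**The fixed point.** The function $v_0+\phi$ solves $P_hv=c_*v^{q_*}$ on $B_T$ if $\phi=\mathcal G(\chi_T\mathcal N(\phi))$, where
$$\mathcal N(\phi)=-(P_h-P_0)(v_0+\phi)+c_*\big((v_0+\phi)^{q_*}-U^{q_*}\big)-V\phi.$$
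Let $\phi$ be even and in the unit ball of $C^{2k,1/2}_{\omega_1}(\overline B_{3T})$. We estimate $\mathcal N(\phi)$ on $B_{3T}$.

- Since $A_1[h]U=0$, we have $|(P_h-P_0)U|\le C(\mu s)^{2d}s^{-n}\le C\rho^{2d-\alpha}\omega_2$.
- We have $|(P_h-P_0)(\epsilon s^2+\phi)|\le C(\mu s)^2(\epsilon s^2+\mu^\alpha)s^{-2k}\le(C\rho^{3/2}+o(1))\omega_2$. For the $\mu^\alpha$ term, use the first part of $\omega_2$ when $s\le\mu^{-1/2}$. Otherwise use the second part, together with $\alpha>\frac m2+\frac13$.
- Where $\epsilon s^2\le U$, we have $\mu^\alpha=o(U)$. There the remaining terms are at most $Cs^{-4k}(\epsilon s^2+o(1)\mu^\alpha)=o(\omega_2)$.
- Where $\epsilon s^2\ge U$, they are at most $C(\epsilon s^2)^{q_*}\le C\mu^{2k}\epsilon s^2\le C\rho^{3/2}\omega_2$.

The scaled Hölder seminorms obey the same bounds, since $v_0+\phi\asymp v_0$. So for small $\rho$, and then small $\mu$, the map $\phi\mapsto\mathcal G(\chi_T\mathcal N(\phi))$ preserves the even unit ball. That set is convex and compact in $C^{2k}(\overline B_{3T})$, and the map is continuous on it. Schauder's theorem gives a fixed point.

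Then $u(x)=\mu^{-m/2}(v_0+\phi)(x/\mu)$ is a positive solution on the fixed ball $B_\rho$, and $u(0)\ge\frac12\mu^{-m/2}\to\infty$. ∎
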